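# EXISTENCE, UNIQUENESS AND LOW-DENSITY LIMIT OF THE STLS DIELECTRIC FUNCTION OF THE QUASI-TWO-DIMENSIONAL ELECTRON LIQUID

Claude

*Autonomous unpublished manuscript*

**Abstract.** Screening in the quasi-two-dimensional (Q2D) electron liquid of a heterojunction is often described by the self-consistent scheme of Singwi, Tosi, Land and Sjölander (STLS). Its solutions have been obtained numerically over limited density ranges. We prove that the Q2D STLS equations have exactly one stable solution at every density and temperature, with barrier penetration and image charges included. A linear mixing iteration with an explicit convergence rate is given, together with an error bound computable from one iteration step. The low-density limit is solved in closed form: the local-field correction tends to $(2/\pi)[\arcsin x+x\sqrt{1-x^2}]$, where $x=\min\{1,q/(\sqrt3k_F)\}$. Limiting expressions for the structure factor, the dielectric function and the plasmon dispersion follow.

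**PACS:** 71.45.Gm, 73.20.Mf

## I. INTRODUCTION

Electrons confined at a semiconductor interface form a liquid whose correlations grow as its density is lowered. The random phase approximation, based on Stern's polarizability [1], soon becomes inadequate. The STLS scheme [2] corrects it with a local field $G(q)$, determined together with the static structure factor $S(q)$.

Jonson [3] applied this scheme in two dimensions. Gold and Calmels [4] treated heterostructures with an assumed form of $G$. Bulutay and Tomak [5] solved the full equations numerically for a penetrable GaAs/AlGaAs junction at zero temperature, and fitted the results for $0.8\le r_s\le20$. Later work covers spin-polarized Q2D layers [6] and arbitrary dimensions [7]. Recently Kalkavouras *et al.* [8] solved the ideal 2D equations at finite temperature for $r_s\le20$ and compared them with path-integral Monte Carlo data. To our knowledge, it has not been shown that a solution exists at every coupling, that it is unique, or that a small change between iterations implies a small error. Nor have we found its form as $r_s\to\infty$ in the literature.

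In this work we settle these questions by showing that the STLS closure is a monotone operator. The use of monotonicity for uniqueness is familiar from other fields, such as mean-field games [9]. Our convergence proof adapts the gap function of Hofbauer and Sandholm [10]; see [11] for a constant-step analysis in convex optimization. The low-density solution uses Copson's method for the charged disk [12].

Section II specifies the interaction and Sec. III states existence and uniqueness. Section IV treats the iteration. Sections V and VI give the low-density solution and its consequences. The longer proofs are in the appendices.

## II. COULOMB FORM FACTOR

We consider a spin-unpolarized liquid in the lowest subband. Wave numbers are in units of $k_F$ and lengths in units of $1/k_F$. We put
$$\lambda=\sqrt2\,r_s,\qquad \theta=k_BT/E_F,\qquad \nu=\hbar\omega/2E_F .$$
The form factor $F$ is assumed to be twice continuously differentiable on $[0,\infty)$, with
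$$F(0)=1,\qquad F\le F_m,\qquad v(q)\equiv\frac{F(q)}q=\int_0^\infty\frac{d\mu(\kappa)}{q^2+\kappa^2},\quad \mu\ge0. \tag{1}$$
The ideal 2D liquid has $F=1$ and $d\mu=(2/\pi)d\kappa$.

A heterojunction also satisfies Eq. (1). Let $n(z)$ be the normalized electron distribution, bounded and exponentially decaying, such as the variational one of [5]. Let $\epsilon(z)$ take the values $\epsilon_A,\epsilon_B$ on the two sides, with mean $\bar\epsilon$. Poisson's equation gives
$$v(q)=2\bar\epsilon\,\big(n/\epsilon,\,(H+q^2)^{-1}n/\epsilon\big),\qquad H=-\epsilon^{-1}\partial_z\,\epsilon\,\partial_z ,$$
in the scalar product with weight $\epsilon\,dz$. Since $H$ is self-adjoint and nonnegative, the spectral theorem supplies $\mu$.

The image-charge formula [5] writes $F$ as an average over $n(z)n(z')$. The averaged quantity is $e^{-q|z-z'|}$ for points on opposite sides. For two points in material $A$ it is
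$$\tfrac12(1+\epsilon_B/\epsilon_A)e^{-q|z-z'|}+\tfrac12(1-\epsilon_B/\epsilon_A)e^{-q|z+z'|},$$
and likewise in $B$. Hence $F$ is smooth, $F(0)=1$, and
$$F_m=\bar\epsilon/\epsilon_{\min},\qquad |F(q)-1|\le\beta q,\qquad \beta=2\frac{\epsilon_{\max}}{\epsilon_{\min}}\int|z|\,n\,dz . \tag{2}$$

## III. Q2D STLS

In terms of the effective interaction $w=\lambda v(1-G)$, the closure used in [5] is
$$w=\lambda\,[\,v+\mathcal K(S-1)\,],\qquad (\mathcal Ks)(q)=\int_0^\infty k(q,t)s(t)\,t\,dt, \tag{3}$$
$$k(q,t)=\frac1{\pi q}\int_0^\pi v(p)\,(q+t\cos\phi)\,d\phi,\qquad p^2=q^2+t^2+2qt\cos\phi . \tag{4}$$
Let $L(q,\nu)>0$ be the free polarizability at imaginary frequency, divided by the density of states, and let $L_0=L(q,0)$. The fluctuation-dissipation theorem reads [8]
$$S(q)=\Phi(q,w(q)),\qquad \Phi(q,w)=\sum_\nu\frac{L}{1+wL}. \tag{5}$$
Here $\sum_\nu$ means $\theta$ times the sum over $\nu\in\pi\theta\mathbb Z$, or $(2/\pi)\int_0^\infty d\nu$ at $\theta=0$. Equation (5) includes both the pair and the plasmon contributions. The Hartree-Fock structure factor is $S_0=\Phi(q,0)$.

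We write
$$\|s\|=\int_0^\infty|s|\,q^{1/2}dq,\qquad \langle s,u\rangle=\int_0^\infty su\,q\,dq .$$
A *stable solution* is a function $S$ with $\|S-1\|<\infty$ such that, with $w$ given by Eq. (3), both $1+wL_0>0$ and Eq. (5) hold for almost every $q$. The inequality excludes growing density modes.

The central estimate, proved in Appendix B, is
$$Q(s)\equiv\langle s,\mathcal Ks\rangle\ \ge\ \frac1{9F_m}\int_0^\infty(\mathcal Ks)^2\,dq\qquad\text{whenever }\|s\|<\infty. \tag{6}$$

**Result 1.** *For every form factor obeying Eq. (1), every $r_s>0$ and every $\theta\ge0$, there is exactly one stable solution. For $\theta>0$ it satisfies $\inf_q(1+wL_0)>0$.*

Uniqueness follows at once. Since $\Phi$ decreases with $w$, two solutions obey
$$\lambda Q(S-\tilde S)=\langle S-\tilde S,\,w-\tilde w\rangle\le0 .$$
Equation (6) gives $w=\tilde w$, and so $S=\tilde S$. Existence is proved in Appendices C and D.

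## IV. SELF-CONSISTENT ITERATION

Linear mixing is commonly used to solve the STLS equations [7]. To keep every iterate well defined, choose $0<\eta<1$ and set
$$\Phi_\eta(q,w)=\Phi\big(q,\max\{w,-(1-\eta)/L_0\}\big).$$
Starting from $S_0$, iterate
$$S_{j+1}=(1-\alpha)S_j+\alpha\,\Phi_\eta(q,w_j),\qquad 0<\alpha\le\frac{\eta^4}{\eta^4+64r_s^2F_m^2}, \tag{7}$$
where $w_j$ and $G_j$ are obtained from $S_j$ through Eq. (3).

**Result 2.** *The iteration converges to a limit $G^\eta$. With $\Gamma_0=3(\lambda F_m)^{4/3}$,*
$$F(q)\,|G_j(q)-G^\eta(q)|\le\frac{8F_m\sqrt{\Gamma_0q}}{\eta}\,(1-\alpha)^{j/2}. \tag{8}$$
*The limit equals the STLS solution $G$ whenever $\eta\le\inf_q(1+wL_0)$, in particular for all small $\eta$ if $\theta>0$. In every case $G^\eta\to G$ locally uniformly on $q>0$ as $\eta\to0$.*

The proof is in Appendices C and D. The step in Eq. (7) is sufficient and is not claimed to be optimal. The next bound applies however the approximation was found.

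**Result 3.** *Let a trial $G_a$ give $S_a$ through Eq. (5), with $\|S_a-1\|<\infty$. Let $S_a$ give $G_b$ through Eq. (3), and let $G_b$ give $S_b$. If $G_a$ and $G_b$ both satisfy the stability inequality, then*
$$\int_0^\infty v^2\,(G_b-G)^2\,dq\le9F_m\int_0^\infty F\,|G_b-G_a|\,|S_b-S_a|\,dq. \tag{9}$$

Indeed, $\lambda Q(S_a-S)=\langle S_a-S,\,w_b-w\rangle$. The integrand is positive only where $w$ lies between $w_a$ and $w_b$, and there it is at most $|S_a-S_b||w_a-w_b|$. Equation (6) then gives Eq. (9). The constant does not depend on density or temperature.

## V. ANALYTICAL EXPRESSIONS AT LOW DENSITY

Let $r_s\to\infty$ at fixed $\theta$ and $F_m$, with $\beta=O(1/r_s)$ in Eq. (2). This holds when the physical thickness of the layer stays bounded, as it does in the field of a fixed, nonzero acceptor density. Define
$$G_\infty(q)=\frac2\pi\left[\arcsin x+x\sqrt{1-x^2}\right],\qquad x=\min\{1,q/\sqrt3\}, \tag{10}$$
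$$S_\infty(q)=\begin{cases}0,&q<\sqrt3,\\[4pt] \dfrac2\pi\left[\arccos\dfrac{\sqrt3}q+\dfrac{\sqrt3\,(q^2-1)}{q^2\sqrt{q^2-3}}\right],&q>\sqrt3.\end{cases} \tag{11}$$

**Result 4.** *In this limit*
$$\int_0^\infty v^2\,(G-G_\infty)^2\,dq=O(r_s^{-1/3}), \tag{12}$$
*and $\int_IS\,q\,dq\to\int_IS_\infty\,q\,dq$ for every bounded interval $I$.*

The proof is in Appendix E. The limit does not depend on the barrier height, the acceptor density, the dielectric contrast or $\theta$.

The function $G_\infty$ starts linearly, with slope $4/(\pi\sqrt3)$, and equals one beyond $\sqrt3$. The fitting form $A[1-\exp(-Bq^C/A)]$ of [5] therefore cannot reproduce the limit for any parameter values. For comparison, that fit gives $G(1)\approx0.62$ at $r_s=20$, while $G_\infty(1)\approx0.69$.

## VI. DIELECTRIC FUNCTION AND PLASMON DISPERSION

By Eq. (12), the next two limits hold in measure on $0<q<\sqrt3$, where $w\to\infty$. The static dielectric function obeys
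$$\frac1{\epsilon(q,0)}=1-\frac{\lambda vL_0}{1+wL_0}\ \longrightarrow\ -\frac{G_\infty(q)}{1-G_\infty(q)}. \tag{13}$$
The overscreening found numerically in [5] thus extends over this whole interval in the limit.

At zero temperature the plasmon frequency is [5]
$$\nu_p=\frac{q(1+1/w)}2\sqrt{q^2+\frac{4w^2}{1+2w}} .$$
It follows that
$$\frac{\nu_p^2}{r_s}\ \longrightarrow\ \frac{\sqrt2\,q}{\pi}\left[\arccos x-x\sqrt{1-x^2}\right]. \tag{14}$$
This curve has its maximum where $\arccos x=3x\sqrt{1-x^2}$, at $q\approx0.72$, and falls to zero at $q=\sqrt3$.

The softening is accompanied by an unbounded static response. If $1+wL_0\ge\eta$ on an interval, with $\eta\le1$, Eq. (5) gives $S\le1/\eta$ there. Since $S_\infty$ diverges at $\sqrt3$, the infimum of $1+wL_0$ over any neighborhood of $\sqrt3$ tends to zero. STLS therefore approaches a charge-density-wave instability at $\sqrt3\,k_F$. The shortest reciprocal vector of the triangular Wigner crystal is $2.69\,k_F$, so the scheme misplaces that ordering wave number.

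## VII. CONCLUSION

The STLS equations define a unique dielectric function for the Q2D electron liquid at every density and temperature. It can be computed with a controlled error, and its low-density form is explicit. The results include the ideal 2D liquid.

All statements concern the single-subband STLS scheme, not the exact many-body problem. At zero temperature we have not decided whether $1+wL_0$ touches zero, necessarily on a set of measure zero, at some finite $r_s$. The exponent in Eq. (12) is not claimed to be sharp.

## APPENDIX A: ELEMENTARY BOUNDS

Throughout, $c$ and $C$ denote positive constants, and $u_\pm=\max\{\pm u,0\}$.

Inserting Eq. (1) in Eq. (4) gives $k=\int k_\kappa\,d\mu$, with
$$k_\kappa=\frac1{2q^2}\left[1-\frac Y{\sqrt{1+Y^2}}\right],\qquad Y=\frac{t^2+\kappa^2-q^2}{2q\kappa}.$$
This is positive, decreases with $t$, and equals $1/(q^2+\kappa^2)$ at $t=0$. For $t\ge2q$ it is at most $1/(4q^2Y^2)\le1/(\kappa^2+t^2/4)$. Hence
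$$0<k\le\min\{v(q),v(t/2)\}\le\sqrt2F_m(qt)^{-1/2}. \tag{A1}$$
For $t<q$,
$$-\frac{\partial\ln k_\kappa}{\partial(t^2)}\le\frac{2}{\sqrt{(q^2+t^2+\kappa^2)^2-4q^2t^2}}\le\frac2{q^2-t^2},$$
so $k\ge v(q)(1-t^2/q^2)^2$. Thus, for all $t$,
$$0\le v(q)-k(q,t)\le2v(q)\,t^2/q^2. \tag{A2}$$
The divergence theorem applied to Eq. (4) gives
$$\partial_q(q^2k)=\frac q\pi\int_0^\pi D(p)\,d\phi,\qquad D(p)=\frac{(pF)'}p,\qquad 0\le D\le2v. \tag{A3}$$

We use the following standard properties of the free gas. The function $L$ decreases with $|\nu|$, and $L\le q^2/2\nu^2$ by the f-sum rule. Also $0<S_0\le1$, the difference $1-S_0$ decays faster than any power, and $\int(1-S_0)\,q\,dq=1/2$. By Eq. (A1), the interaction $w_0$ generated by $S_0$ obeys
$$\lambda v/2\le w_0\le\lambda v. \tag{A4}$$

At $\theta=0$ one has [1]
$$L=1-\frac2q\,\mathrm{Re}\sqrt{(q/2+i\nu/q)^2-1}. \tag{A5}$$
At $\theta>0$, $L_0$ is smooth. It is the average of its zero-temperature form over Fermi energies $E$, weighted by minus the derivative of the Fermi function [13]. This weight has mass at most one and first moment $E_F$. Therefore
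$$c/(1+q^2)\le L_0\le\ell(q)\equiv\min\{1,4/q^2\},\qquad \int_0^\infty\ell\,dq=4 .$$
Equation (5) now gives
$$|\Phi-S_0|\le\ell\,|w|\,\Phi,\qquad 0\le-\partial_w\Phi_\eta\le\ell/\eta^2, \tag{A6}$$
$$w\Phi\le\theta+q\sqrt{w/2}\qquad(w>0). \tag{A7}$$
For Eq. (A7), separate the term $\nu=0$ and bound the rest by an integral, using $L\le q^2/2\nu^2$.

## APPENDIX B: POSITIVITY OF THE CLOSURE

Let $h(r)=\int J_0(tr)s(t)\,t\,dt$, so that $|h|\le\|s\|r^{-1/2}$. With $K_0,K_1$ the modified Bessel functions, put
$$f_\kappa(r)=\kappa K_1(\kappa r),\qquad \rho_\kappa=r/f_\kappa,\qquad W_\kappa(r)=\int_r^\infty hf_\kappa\,dr' .$$
Then $\nabla W_\kappa=h\nabla K_0(\kappa r)$, which is the real-space form of the closure [2]. The Hankel transform of $K_0(\kappa r)$ is $1/(q^2+\kappa^2)$. Hence that of $W_\kappa$ is $\mathcal K_\kappa s$, where $\mathcal K_\kappa$ has kernel $k_\kappa$.

The representation $xK_1(x)=\int_0^\infty e^{-u-x^2/4u}du$ shows that $xK_1(x)$ decreases. Thus $\rho_\kappa/r^2$ increases, and $\rho_\kappa'\ge2/f_\kappa$. At the origin $W_\kappa=O(r^{-1/2})$, and at infinity $W_\kappa=O(e^{-\kappa r})$, so $\rho_\kappa W_\kappa^2$ vanishes at both ends. Fubini's theorem and an integration by parts give
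$$\langle s,\mathcal K_\kappa s\rangle=\int hW_\kappa\,r\,dr=-\int\rho_\kappa W_\kappa W_\kappa'\,dr=\frac12\int\rho_\kappa'W_\kappa^2\,dr\ge\int\frac{W_\kappa^2}{f_\kappa}\,dr. \tag{B1}$$

The same representation and Jensen's inequality give
$$xK_1(x)\le\int_0^\infty\frac{u\,e^{-u}\,du}{u+x^2/4}\le\frac1{1+x^2/4}.$$
Consequently $\int f_\kappa\,d\mu\le4r^{-3}v(2/r)\le2F_m/r^2$.

Let $W=\int_{1/N}^NW_\kappa\,d\mu$. Integrating Eq. (B1) over $\mu$ and using the Cauchy-Schwarz inequality yields
$$Q(s)\ge\frac1{2F_m}\int W^2r^2\,dr .$$
The two-dimensional Kato-Herbst inequality [14] states, for a Hankel pair $W,\hat W$, that
$$\int\hat W^2\,dq\le\frac{\Gamma(1/4)^2}{2\Gamma(3/4)^2}\int W^2r^2\,dr .$$
The constant is $4.37\ldots<9/2$. Letting $N\to\infty$ with Fatou's lemma proves Eq. (6).

## APPENDIX C: CONVERGENCE AND EXISTENCE

**Convergence.** Write $\delta=S-S_0$, so that $w=w_0+\lambda\mathcal K\delta$. At each $q$ define
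$$a(w)=\int_0^w[S_0-\Phi_\eta(q,u)]\,du,\qquad b(\delta)=\sup_u\,[-\delta u-a(u)] .$$
By Eq. (A6), $0\le a''\le\ell/\eta^2$. Hence $b$ is strongly convex with modulus $\eta^2/\ell$, and $b(0)=0$.

At fixed $w$, the function $b(\delta)+\delta w$ has its minimum $-a(w)$ at $\delta^*=\Phi_\eta(q,w)-S_0$. With $d=\delta^*-\delta$, the gap therefore satisfies
$$\gamma\equiv a(w)+b(\delta)+\delta w\ge\eta^2d^2/2\ell . \tag{C1}$$

One step of Eq. (7) sends $\delta$ to $\delta+\alpha d$ and $w$ to $w+\alpha\lambda\mathcal Kd$. Taylor's bound for $a$, with $a'(w)=-\delta^*$, and the strong convexity of $b$ give
$$\gamma_{\rm new}\le(1-\alpha)\gamma-\alpha(1-\alpha)\left[\lambda\,d\,\mathcal Kd+\frac{\eta^2d^2}{2\ell}\right]+\frac{\alpha^2\lambda^2\ell}{2\eta^2}(\mathcal Kd)^2 . \tag{C2}$$
Put $X=\int d^2\ell^{-1}q\,dq$. It is finite at every step, by Eqs. (A1) and (A6) and the bound $\Phi_\eta\le1/\eta$. The Cauchy-Schwarz inequality gives $\|d\|^2\le4X$, and Eq. (A1) then gives $\int\ell(\mathcal Kd)^2q\,dq\le32F_m^2X$.

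Integrate Eq. (C2) against $q\,dq$ and use $Q(d)\ge0$. Under the condition on $\alpha$, the integral of $\gamma$ is multiplied by at most $1-\alpha$ at each step. Its initial value is
$$\int a(w_0)\,q\,dq\le\int\min\{w_0,\ell w_0^2\}\,q\,dq\le\Gamma_0. \tag{C3}$$
Equation (C1) thus gives $\|d_j\|\le2\sqrt{2\Gamma_0}\,\eta^{-1}(1-\alpha)^{j/2}$. The iterates converge in norm to a fixed point $S^\eta$. Summing the geometric series and using Eq. (A1) gives Eq. (8).

The fixed point is unique by the argument of Sec. III. A stable solution with $1+wL_0\ge\eta$ is a fixed point, and so equals $S^\eta$.

**Bounds independent of $\eta$.** For a fixed point or a stable solution, $\delta w\le0$ pointwise. Also $\langle\delta,w\rangle\ge\langle\delta,w_0\rangle$ by Eq. (6). These integrals converge because $w>0$, and hence $|\delta|\le1$, near $q=0$. Therefore
$$\int\left(\delta_+w_0+\tfrac12|\delta w|\right)q\,dq\le\int\delta_-\left(w_0-\tfrac12w\right)q\,dq\le\Gamma_0 .$$
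The last step uses $\delta_-\le\min\{1,\ell w_+\}$ and Eq. (C3). With Eqs. (A4) and (A6) we obtain
$$\int\delta_+F\,dq\le\frac{2\Gamma_0}\lambda,\qquad \int\frac{\delta^2}{1+|\delta|}\,q^3dq\le8\Gamma_0. \tag{C4}$$

It follows that $\|\delta\|\le C$, and that the ranges $q<1/N$ and $q>N$ contribute $O(N^{-1/2})$ to this norm. For small $q$ use the first bound and $\delta_-\le1$. For large $q$ use the second, with the Cauchy-Schwarz inequality where $|\delta|<1$. In particular, $|w-w_0|\le Cq^{-1/2}$.

By Eq. (A3), only $(1-S)_+$ contributes negatively to $(q^2w)'$. This function is at most one and has bounded norm, while $D\le2F_m/p$. Hence
$$w'\ge-C\quad\text{on each compact interval of }(0,\infty), \tag{C5}$$
uniformly in $\eta$.

**Existence for $\theta>0$.** Let $\Delta=w+1/L_0$. Suppose that the fixed point has $1+wL_0\le\eta\le1/2$ at some $q_0$. The bound on $w-w_0$ confines $q_0$ to a fixed compact interval. By Eq. (C5), $\Delta\le C(\eta+q_0-q)$ on $[q_0/2,q_0]$.

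The term $\nu=0$ in Eq. (5) then gives $S^\eta\ge c\,\theta/(\eta+q_0-q)$ there. For small $\eta$ this contradicts $\|\delta\|\le C$. Thus $1+wL_0>\eta$ everywhere, and $S^\eta$ is a stable solution.

## APPENDIX D: EXISTENCE AT ZERO TEMPERATURE

Here
$$\Phi=\frac2\pi\int_0^\infty\frac{d\nu}{\Delta+M},\qquad M=\frac1L-\frac1{L_0}.$$
Let $J$ be a compact interval in $(0,2)$ or $(2,\infty)$. By Eq. (A5), for $\nu\le1$ the function $M$ is $\nu$ or $\nu^2$, respectively, times a smooth positive function. For $\nu\ge1$ it is $\nu^2$ times a smooth positive function of $q$ and $1/\nu$. On $J$, therefore,
$$\Phi\ge c\ln(1/\Delta),\qquad|\partial_qM|+|\partial_q^2M|\le CM. \tag{D1}$$

**The limit $\eta\to0$.** By Eq. (C4), the measures $(S^\eta-S_0)q^{1/2}dq$ are bounded and tight. Along a sequence, $S^\eta dq$ thus converges to a nonnegative measure $dS$. By Eq. (A1) and the continuity of $k$, the interactions converge locally uniformly to the corresponding $w$, which still obeys Eq. (C5).

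Where $\Delta>0$ we have $dS=\Phi\,dq$. Where $\Delta\le0$ and $q\ne2$, Eq. (D1) gives $S^\eta\to\infty$. By Fatou's lemma this set has measure zero, and by continuity $\Delta\ge0$ everywhere. It remains to exclude a singular part of $dS$ carried by $\{\Delta=0\}$.

An atom is impossible. By Eq. (A3) it would make $w'\to+\infty$ at a zero of $\Delta$, so that $\Delta<0$ just to its left. This disposes of $q=2$, and we may work in the interior of $J$.

**Local form of the closure.** The function $D(p)-1/p$ is locally Lipschitz. The angular average of $1/p$ is an elliptic integral, equal to $-2\ln|q-t|/[\pi(q+t)]$ plus a Lipschitz function. Integrating Eq. (A3) gives
$$q^2k=-\pi^{-1}(q/t)^{1/4}(q-t)\ln|q-t|+\cdots,$$
where the remainder has bounded second $q$-derivative. Put $V=q^{7/4}\Delta$, and $d\sigma=(\lambda/\pi)t^{3/4}dS(t)$ on $J$. In the interior of $J$,
$$V'=U+R,\qquad U(q)=-\int\ln|q-t|\,d\sigma(t), \tag{D2}$$
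with $R$ locally Lipschitz. Write $\sigma=\sigma_a+\sigma_s$ for the absolutely continuous and singular parts. Fix a smooth $\zeta\ge0$ supported in the interior of $J$.

**A second-difference bound.** Let $V_\tau(q)=V(q+\tau)+V(q-\tau)-2V(q)$ for $\tau\le\tau_0$, with $\tau_0$ small. The second difference of $x\ln|x|$ is odd and bounded by $C\tau^2/|x|$. Antisymmetrizing the double integral replaces $\zeta(q)$ by $[\zeta(q)-\zeta(t)]/2$, so
$$\int\zeta V_\tau\,d\sigma=O(\tau^2).$$

The density of $\sigma_a$ is $\partial_VA(q,V(q))$, where
$$A(q,V)=\frac{2\lambda}{\pi^2}\,q^{5/2}\int_0^\infty\ln\left(1+\frac V{q^{7/4}M}\right)d\nu .$$
This function is concave in $V$. By Eq. (D1), its first two $q$-derivatives are bounded for bounded $V\ge0$. Concavity gives
$$\int\zeta V_\tau\,d\sigma_a\ge\sum_\pm\int\zeta(q)\,[A(q,V(q\pm\tau))-A(q,V(q))]\,dq\ge-C\tau^2 .$$
In the last step the shifts are transferred to the explicit $q$-dependence of $\zeta A$. Since $V\ge0$, and $V=0$ on the set carrying $\sigma_s$, we conclude that
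$$\int\zeta(q)\,V(q-\tau)\,d\sigma_s(q)\le C\tau^2. \tag{D3}$$

**Absence of a singular part.** Let $V(q)=0$. Then $U(q)+R(q)\le0$, since otherwise the lower semicontinuity of $U$ would make $V$ strictly increasing near $q$.

Let $P_\tau(x)=\tau/[\pi(x^2+\tau^2)]$ and $I_\tau=[q-\tau,q+\tau]$. Then
$$U(q)-(P_\tau*U)(q)=\frac12\int\ln\left[1+\frac{\tau^2}{(q-t)^2}\right]d\sigma(t)\ge\frac{\ln2}2\,\sigma(I_\tau).$$
By Eq. (D2), the left side is at most
$$-\int_{-\tau_0}^{\tau_0}P_\tau(x)V'(q-x)\,dx+C\tau\ln(1/\tau).$$
Integrating by parts and using $V\ge0$ gives
$$\sigma(I_\tau)\le C\tau\int_0^{\tau_0}\frac{x\,V(q-x)}{(x^2+\tau^2)^2}\,dx+C\tau\ln(1/\tau).$$
With Eq. (D3), this yields
$$\int\zeta\,\frac{\sigma(I_\tau)}{\tau\ln(1/\tau)}\,d\sigma_s\le C. \tag{D4}$$

On the other hand, Eq. (C5) gives $\Delta(q-x)\le Cx$ for small $x>0$. By Eq. (D1), $\sigma_a(I_\tau)\ge c\,\tau\ln(1/\tau)$. The differentiation theorem for mutually singular measures gives $\sigma(I_\tau)/\sigma_a(I_\tau)\to\infty$ at $\sigma_s$-almost every $q$.

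Fatou's lemma and Eq. (D4) now force $\int\zeta\,d\sigma_s=0$. Thus the limit is a stable solution. By uniqueness, the whole family $G^\eta$ converges to it.

## APPENDIX E: THE LOW-DENSITY LIMIT

**The limiting pair.** We first show that $s_\infty=S_\infty-1$ and $y_\infty=(1-G_\infty)/q$ satisfy $y_\infty=1/q+\mathcal Ks_\infty$ when $F=1$.

Let $m(\xi)=\xi$ for $\xi<\sqrt3$ and $m(\xi)=1/\xi$ otherwise. Direct integration, including the jump of $m$, shows that Eq. (11) can be written as
$$s_\infty(t)=-\frac2\pi\int_0^t\frac{dm(\xi)}{\sqrt{t^2-\xi^2}},\qquad\text{whence}\qquad\int_0^\xi\frac{s_\infty(t)\,t\,dt}{\sqrt{\xi^2-t^2}}=-m(\xi).$$
As in Copson's method [12], we use
$$\frac1\pi\int_0^\pi\frac{d\phi}p=\frac2\pi\int_{\max(q,t)}^\infty\frac{d\xi}{\sqrt{(\xi^2-q^2)(\xi^2-t^2)}} .$$
For $y=1/q+\mathcal Ks_\infty$, Eq. (A3) then gives
$$(q^2y)'=\frac{2q}\pi\int_q^\infty\frac{1/\xi-m(\xi)}{\sqrt{\xi^2-q^2}}\,d\xi=\frac2\pi\left[\arccos x-3x\sqrt{1-x^2}\right],$$
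with $x$ as in Eq. (10). This is the derivative of $q(1-G_\infty)$. Both functions vanish at zero, so $y=y_\infty$. Letting $q\to\infty$ in $qy_\infty=0$ shows that $\int s_\infty\,t\,dt=-1$.

For $q>\sqrt3$, differentiation of Eq. (11) gives
$$s_\infty(q)=\frac4{3\pi}\int_0^{\sqrt3/q}\frac{\xi^4\,d\xi}{(1-\xi^2)^{3/2}}, \tag{E1}$$
which is positive and $O(q^{-5})$.

**Finite thickness.** We may take $\beta=C/\lambda$. For the actual form factor write $v+\mathcal Ks_\infty=y_\infty+e$. Three bounds on $e$ are available:

- Equations (2) and (A1) give $|e|\le C$.
- Equations (2) and (4) give $q|e|\le C\beta(1+q)$.
- For $q>\sqrt3$ we have $e=\int[k-v(q)]s_\infty\,t\,dt$, so Eq. (A2) gives $|e|\le Cq^{-3}$.

Consequently
$$\int e^2dq\le C\beta,\qquad\int q|e|\,dq\le C\beta^{1/3},\qquad q|e|\le C\beta^{2/3}F. \tag{E2}$$
For the last bound, note that $F\ge1/2$ up to $q=1/(2\beta)$. Beyond that point $F\ge1/(4\beta q)$, because $qF$ increases.

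**Comparison.** Let $y=w/\lambda$ belong to the stable solution. Then
$$Q(S-S_\infty)=\langle S-S_\infty,\,y-y_\infty\rangle-\langle S-S_\infty,\,e\rangle. \tag{E3}$$
Equation (C4) gives $\int\delta_+F\,dq=O(\lambda^{1/3})$. Since $|S-S_\infty|\le\delta_++2+|s_\infty|$, Eq. (E2) makes the last term $O(\lambda^{-1/3})$.

For $q<\sqrt3$ we have $S_\infty=0$ and $y_\infty\ge0$. By Eq. (A7),
$$(S-S_\infty)(y-y_\infty)\le Sy_+\le\theta/\lambda+q\sqrt{y_+/2\lambda}.$$
Moreover $y\le v+\mathcal K\delta_+\le v+C\lambda^{1/3}$, because $k\le v(t/2)\le4v(t)$. This range contributes at most $C\lambda^{-1/3}$.

For $q>\sqrt3$ we have $y_\infty=0$ and $S_\infty>1$. If $w\ge0$, then $S\le1$ and the integrand is nonpositive. If $w<0$, then $S\ge S_0$ and $|w|<1/L_0$, so the integrand is at most $(S_\infty-S_0)/(\lambda L_0)$. By Eq. (E1), this range contributes at most $C/\lambda$.

Hence $Q(S-S_\infty)=O(\lambda^{-1/3})$. Since
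$$v\,(G_\infty-G)=\mathcal K(S-S_\infty)+e-(v-1/q)(1-G_\infty),$$
Eq. (12) follows from Eqs. (2), (6) and (E2).

**The structure factor.** As $v\to1/q$, the continuity theorem for Stieltjes transforms gives $\mu([1,2])\to2/\pi$. Apply Eq. (B1) to $s=S-S_\infty$, using $f_\kappa\le1/r$. We can then choose $\kappa\in[1,2]$, depending on $\lambda$, such that $\int W_\kappa^2\,r\,dr\to0$.

Let $g$ be the Hankel transform of $e^{-uq^2}$, itself a Gaussian. For every $u>0$,
$$\langle s,e^{-uq^2}\rangle=\int hg\,r\,dr=\int W_\kappa\,(\rho_\kappa g)'\,dr\to0 .$$
The continuity theorem for Laplace transforms, applied to the positive measures $S\,q\,dq$ in the variable $q^2$, completes the proof of Result 4.
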